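\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Ha}{\mathrm{H2}^a}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Separation of variables for a torqued ABS equation,\\
and completeness of its soliton solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The torqued equation $\Ha$ forms a consistent system with $\mathrm{Q1}_1$ and $\mathrm{H2}$.
We show that, in any dimension and for arbitrary variable spacing parameters, every nonsingular
solution of this system separates into a solution of the cross-ratio equation and a solution of $\mathrm{H1}$.
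This gives a determinant formula for the $N$-fold auto-B\"acklund transformation of any nonsingular
solution of $\Ha$, and $N$-soliton solutions which contain an arbitrary function of $m$.
We also find a complete invariant of the auto-B\"acklund transformation: on a strip of width $K$,
two solutions satisfying an explicit nondegeneracy condition are linked by such transformations
if and only if their invariants agree, and $4(K+3)$ steps then suffice.
In particular, every such solution is the restriction of a multi-soliton solution.

\vskip 6pt
\noindent\textbf{Key Words:}\quad auto-B\"acklund transformation, consistency, separation of variables,
soliton solution, torqued ABS equation, completeness.
\end{abstract}

\section{Introduction}\label{sec-1}

A lattice equation which can be placed on a consistent cube comes with an auto-B\"acklund
transformation (auto-BT) and a Lax pair \cite{NW,BS}. This is the property on which the classification
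of Adler, Bobenko and Suris (ABS) rests \cite{ABS}, and it is a standard source of exact solutions.
It is much less clear which solutions an auto-BT can reach.
In this paper we study that question for the equation
\begin{equation}\label{h2a}
\Ha(u,\wt u,\wh u,\wh{\wt u};p,q)=(u-\wt u)(\wh{\wt u}-\wh u)-p(u+\wt u+\wh u+\wh{\wt u}+p+2q)=0 .
\end{equation}
Here $u=u_{n,m}$ is complex valued, $\wt u=u_{n+1,m}$ and $\wh u=u_{n,m+1}$.
The spacing parameters $p=p_n\neq0$ and $q=q_m$ are arbitrary sequences.
We will also need three members of the ABS list:
\begin{align*}
\mathrm{Q1}_\delta(u,\wt u,\wh u,\wh{\wt u};p,q)&=p(u-\wh u)(\wt u-\wh{\wt u})-q(u-\wt u)(\wh u-\wh{\wt u})+\delta pq(p-q),\\
\mathrm{H1}(u,\wt u,\wh u,\wh{\wt u};p,q)&=(u-\wh{\wt u})(\wt u-\wh u)+q-p,\\
\mathrm{H2}(u,\wt u,\wh u,\wh{\wt u};p,q)&=(u-\wh{\wt u})(\wt u-\wh u)+(q-p)(u+\wt u+\wh u+\wh{\wt u}+p+q).
\end{align*}
The equation $\mathrm{Q1}_0=0$ is the cross-ratio equation.

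Equation \eqref{h2a} was found by Atkinson \cite{Atk} as an auto-BT for $\mathrm{Q1}_1$ with superposition
principle $\mathrm{H2}$, and it was identified as a torqued version of $\mathrm{H2}$ in \cite{ZZV}.
Wei, van der Kamp and Zhang \cite{WKZ} showed that it has the auto-BT
\begin{equation}\label{bt}
\mathrm{Q1}_1(u,\wt u,\ol u,\wt{\ol u};p,r)=0,\qquad \Ha(u,\ol u,\wh u,\wh{\ol u};r,q)=0,
\end{equation}
with parameter $r\ne0$. From it they derived a Lax pair, a seed solution and a one-soliton solution, for constant $p$
and $q=(-1)^m\beta+\mathrm{const}$. Recently Wang and Zhao \cite{WZ} obtained multi-soliton and Jordan-block
solutions for the same parameters by the Cauchy matrix approach. All these solutions are two-periodic in $m$
after subtraction of their background.

Equation \eqref{h2a} is also a special case of a trapezoidal $H^4$ equation of Boll \cite{Boll}.
For constant parameters these equations are Darboux integrable \cite{GY}, and Gubbiotti, Scimiterna and Yamilov
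\cite{GSY} expressed their general solutions by finitely many discrete integrations.
So the solvability of the single equation \eqref{h2a} with constant $p,q$ is known.
Our subject is the whole consistent system, which contains the auto-BT and all its iterates, with variable parameters.

In section \ref{sec-2} we separate the variables in this system, in any dimension (Theorem \ref{T-sep}).
In section \ref{sec-3} we obtain the $N$-fold auto-BT of an arbitrary nonsingular seed (Theorem \ref{T-N}) and
$N$-soliton solutions for arbitrary $p_n,q_m$, and we explain the two-periodicity of the known solitons.
In section \ref{sec-4} we determine when two solutions are linked by auto-BTs (Theorem \ref{T-orb}),
and deduce that the solitons of section \ref{sec-3} are complete on strips.
Section \ref{sec-5} contains concluding remarks.

\section{Separation of variables, and the general solution of $\Ha$}\label{sec-2}

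Let $u$ depend on $n\in\mathbb Z^s$ and $m\in\mathbb Z^t$, where $s,t\ge1$. The variables may be restricted to a
product of intervals, each containing $0$ and at least one more point.
Tilde and bar denote shifts in any two $n$-directions, with nonzero parameters $p$ and $r$.
Hat and dot denote shifts in any two $m$-directions, with parameters $q$ and $q'$.
Each parameter is an arbitrary function of its own coordinate. We impose on all faces the equations
\begin{equation}\label{sys}
\mathrm{Q1}_1(u,\wt u,\ol u,\wt{\ol u};p,r)=0,\quad
\Ha(u,\wt u,\wh u,\wh{\wt u};p,q)=0,\quad
\mathrm{H2}(u,\wh u,\dot u,\dot{\wh u};q,q')=0 .
\end{equation}
For $s=t=1$ this is \eqref{h2a}, and for $s=2$, $t=1$ it is \eqref{h2a} together with its auto-BT \eqref{bt}.
We write $\Delta u=\wt u-u$, and call $m$ even or odd according to the parity of the sum of its coordinates.

Put $d=\wt u-u$, $e=\ol u-u$, $w=u+\wh u+q$ and $v=u+\dot u+q'$. Expanding, and using $\wt w-w=d+\wh d$, one finds
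\begin{subequations}
\begin{align}
-\Ha&=(d+p)(\wh d+p)+2pw=(d-p)(\wh d-p)+2p\wt w,\label{id1}\\
\mathrm{H2}&=v\wh v-w\dot w,\label{id2}\\
-2(\ol d-d)\,\mathrm{Q1}_1&=(d-p)(\ol d+p)(e+r)(\wt e-r)-(d+p)(\ol d-p)(e-r)(\wt e+r).\label{id3}
\end{align}
\end{subequations}
For \eqref{id3}, note that $\ol d-d=\wt e-e$ and $\mathrm{Q1}_1=p(e\wt e-r^2)-r(d\ol d-p^2)$.
Identities of this kind for ABS equations are discussed in \cite{ZZ}.
A solution is called \emph{nonsingular} if $w\neq0$ on every edge in every $m$-direction.
By \eqref{id1} we then have $d\neq\pm p$ on every edge in every $n$-direction.

The following lemma is a form of the dual of a discrete isothermic net \cite{BP} and of the BT between
$\mathrm{Q1}_0$ and $\mathrm{Q1}_1$ \cite{ABS2,Atk}. We include a proof in our normalisation.

\begin{lem}\label{L-1}
Let $x=x(n)$ satisfy $\Delta x\ne0$ in all $n$-directions. The equations
\begin{equation}\label{yz}
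\Delta x\,\Delta y=-p,\qquad \Delta z=(x+\wt x)\Delta y,
\end{equation}
imposed in all $n$-directions, have a solution $y(n),z(n)$ if and only if $x$ solves $\mathrm{Q1}_0$.
In that case $y$ solves $\mathrm{Q1}_0$ and $z$ solves $\mathrm{Q1}_1$.
\end{lem}
\begin{proof}
Let $f=\wt x-x$ and $g=\ol x-x$, so that $\ol f-f=\wt g-g$ and $\mathrm{Q1}_0=pg\wt g-rf\ol f$.
The increments of $y$ and $z$ are $-p/f$ and $-p-2px/f$. Their sums around a face are
\[
C=-\frac{(\ol f-f)\,\mathrm{Q1}_0}{f\ol f g\wt g}\qquad\text{and}\qquad 2xC+\frac{2\,\mathrm{Q1}_0}{\ol f\,\wt g},
\]
which proves the first statement. Now let $\lambda=p/(f\ol f)=r/(g\wt g)$. The equality of these two
quotients is also the equation $\mathrm{Q1}_0=0$ for $y$. Evaluated on $z$, the polynomial $\mathrm{Q1}_1$ equals
\[
pr\lambda\Bigl(\bigl[(x+\ol x)(\wt x+\wt{\ol x})-g\wt g\bigr]-\bigl[(x+\wt x)(\ol x+\wt{\ol x})-f\ol f\bigr]\Bigr),
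\]
and both square brackets are equal to $2(x\wt{\ol x}+\wt x\,\ol x)$.
\end{proof}

Similarly, given $a=a(m)$, the equations
\begin{equation}\label{c}
c+\wh c+q=2a\wh a,
\end{equation}
imposed in all $m$-directions, have a solution $c(m)$ if and only if $(a-\dot{\wh a})(\wh a-\dot a)=q-q'$,
that is, if and only if $a$ solves $\mathrm{H1}$. This is Atkinson's BT between $\mathrm{H1}$ and $\mathrm{H2}$ \cite{Atk}.

\begin{thm}\label{T-sep}
(i) Let $x(n)$ solve $\mathrm{Q1}_0$ with $\Delta x\neq0$ in all $n$-directions, let $a(m)$ solve $\mathrm{H1}$, and let $y,z,c$ satisfy
\eqref{yz} and \eqref{c}. Then
\begin{equation}\label{gen}
u=\begin{cases} z-2ay+c,& m\text{ even},\\ 2xy-z-2ax+c,& m\text{ odd},\end{cases}
\end{equation}
solves \eqref{sys}. It is nonsingular if and only if the function
\begin{equation}\label{xi}
\xi=\begin{cases}x-a,& m\text{ even},\\ y-a,& m\text{ odd},\end{cases}
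\end{equation}
has no zeros.

(ii) Every nonsingular solution of \eqref{sys} has the form \eqref{gen}. Its data $(x,y,z,a,c)$ are unique up to
\begin{equation}\label{group}
\begin{gathered}
(x,y,z)\mapsto(\kappa x+\mu,\ \kappa^{-1}y+\nu,\ z+2\mu\kappa^{-1}y+\sigma),\\
a\mapsto\kappa a+\mu\quad(m\text{ even}),\qquad a\mapsto\kappa^{-1}a+\nu\quad(m\text{ odd}),
\end{gathered}
\end{equation}
with constants $\kappa\ne0,\mu,\nu,\sigma$, and with $c$ then determined by \eqref{gen}.
\end{thm}
\begin{proof}
(i) Since $\Delta(2xy-z)=(y+\wt y)\Delta x$, for both parities we have
\begin{equation}\label{wd}
w=2\xi\wh\xi,\qquad d=-p\,\frac{\xi+\wt\xi}{\Delta\xi},\qquad \Delta\xi\,\Delta\wh\xi=-p .
\end{equation}
Hence $d+p=-2p\xi/\Delta\xi$ and $(d+p)(\wh d+p)=-4p\xi\wh\xi=-2pw$, so $\Ha=0$ by \eqref{id1}.
Both terms in \eqref{id2} equal four times the product of $\xi$ over the face, so $\mathrm{H2}=0$.
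For fixed $m$ the function $\xi$ solves $\mathrm{Q1}_0$, and Lemma \ref{L-1} with $(\xi,u)$ in place of $(x,z)$
gives $\mathrm{Q1}_1=0$. The last statement follows from $w=2\xi\wh\xi$.

(ii) Given a nonsingular $u$, consider the following equations for a nowhere vanishing function $\xi$, one on each edge:
\begin{equation}\label{aux}
2\xi\wh\xi=w,\qquad (d+p)\wt\xi=(d-p)\xi .
\end{equation}
They are compatible on the $\mathrm{Q1}_1$ faces by \eqref{id3}, and on the $\mathrm{H2}$ faces by \eqref{id2}.
On an $\Ha$ face the condition is $\wt w(d+p)(\wh d+p)=w(d-p)(\wh d-p)$, and by \eqref{id1} both sides equal $-2pw\wt w$.
So $\xi$ exists, and it is unique up to a factor $\kappa$ for even $m$ and $\kappa^{-1}$ for odd $m$.

From \eqref{aux} we get $\Delta\xi=-2p\xi/(d+p)$, and then \eqref{id1} shows that all of \eqref{wd} holds.
As $\Delta\xi\,\Delta\wh\xi=-p$ in every $m$-direction, $\Delta\xi$ depends on $m$ only through its parity.
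Therefore $\xi$ has the form \eqref{xi}, with $\Delta x\Delta y=-p$, and with $x,y$ unique up to additive constants.
The second equation in \eqref{wd} now reads
\[
\Delta(u+2ay)=(x+\wt x)\Delta y\quad(m\text{ even}),\qquad \Delta(u+2ax)=(y+\wt y)\Delta x\quad(m\text{ odd}).
\]
Thus $z$ exists, is unique up to a constant, and \eqref{gen} holds with some $c(m)$.
The first equation in \eqref{wd} becomes \eqref{c}. Hence $a$ solves $\mathrm{H1}$, and $x$ solves $\mathrm{Q1}_0$ by Lemma \ref{L-1}.
Any data for $u$ give a solution of \eqref{aux}, by \eqref{wd}. So the choices made above account for all data, and they amount to \eqref{group}.
\end{proof}

We call the class of $a$ modulo \eqref{group} the \emph{profile} of $u$.
From now on $t=1$, so that $a_m$ is an arbitrary sequence. By \eqref{wd},
\[
\frac{(w_{n,m+1}-w_{n,m})(w_{n,m+2}-w_{n,m+1})}{w_{n,m+1}}=2(a_{m+2}-a_m)(a_{m+3}-a_{m+1}).
\]
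The left-hand side is therefore a first integral in the sense of Darboux, and it determines the profile whenever it has no zeros.

For $s=1$ the sequence $x_n$ is also arbitrary, subject to $\Delta x\neq0$, and the Goursat problem can be solved in closed form.
Sums and products with negative $n$ are defined by their usual recursions.

\begin{cor}\label{C-G}
Let $u_{n,0}$ and $u_{0,m}$ be given, with $d_n=u_{n+1,0}-u_{n,0}\ne\pm p_n$ and $w_{0,m}\neq0$. Put
\[
X_n=\prod_{l=0}^{n-1}\frac{d_l-p_l}{d_l+p_l},\qquad Y_n=\sum_{l=0}^{n-1}\frac{d_l+p_l}{X_l},\qquad
\eta_0=1,\quad \eta_m\eta_{m+1}=w_{0,m}.
\]
Then \eqref{h2a} has the following solution with these boundary values, which is finite on all of $\mathbb Z^2$:
\[
u_{n,m}=u_{0,m}+(-1)^m(u_{n,0}-u_{0,0})+\begin{cases}(\eta_m-1)Y_n,& m\text{ even},\\ X_nY_n+\eta_m(X_n-1),& m\text{ odd}.\end{cases}
\]
If it is nonsingular, it is the only solution.
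\end{cor}
\begin{proof}
Take $x=X_n$, $y=Y_n/2$, $z=u_{n,0}$, and $a_m=1-\eta_m$ for even $m$, $a_m=-\eta_m/2$ for odd $m$.
Then \eqref{yz} holds. Define $c_m$ by \eqref{gen} at $n=0$. Then \eqref{c} is the relation $\eta_m\eta_{m+1}=w_{0,m}$, and Theorem \ref{T-sep}(i) applies.
Up to sign, the coefficients of the four vertex values in \eqref{h2a} are $d\pm p$ and $\wh d\pm p$.
They do not vanish on a nonsingular solution, which gives uniqueness.
\end{proof}

\section{$N$-fold auto-BT, seed and $N$-soliton solutions}\label{sec-3}

Let $u$ be a nonsingular solution of \eqref{h2a} with data $(x,y,z,a,c)$. We apply Theorem \ref{T-sep} with $s=2$, $t=1$.
It shows that every nonsingular solution $\ol u$ related to $u$ by \eqref{bt} has data $(\ol x,\ol y,\ol z,a,c)$, with the same $a$ and $c$, where
\begin{equation}\label{step}
pg\wt g=r\,\Delta x\,\Delta\ol x,\qquad \ol y=y-\frac rg,\qquad \ol z=z-\frac{r(x+\ol x)}{g},\qquad g=\ol x-x\neq0 .
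\end{equation}
Conversely, every solution of \eqref{step} gives a solution $\ol u$ of \eqref{h2a} and \eqref{bt}. The relations \eqref{step} are symmetric in the barred and unbarred data.

Assume that $r\neq p_n$ for all $n$. The first equation in \eqref{step} is then the invertible M\"obius recursion
$\wt g=(g-\Delta x)/(1-pg/(r\Delta x))$. It is linearised by $g=-\phi/(\zeta\psi)$, where $\zeta^2=-1/r$ and $\Phi=(\phi,\psi)^T$ satisfies
\begin{equation}\label{lax}
\wt\Phi=L(\zeta)\Phi,\qquad \wh\Phi=\Phi,\qquad
L(\zeta)=\begin{pmatrix}1&\zeta\Delta x\\ \zeta\Delta y&1\end{pmatrix},\qquad \det L=1+\zeta^2p .
\end{equation}
The matrix $L$ is the familiar Lax matrix of the cross-ratio equation, cf.~\cite{BS}. By \eqref{wd},
\[
\ol u=u-r-2r\xi/g\quad(m\text{ even}),\qquad \ol u=u-r+2\xi g\quad(m\text{ odd}).
\]
These are M\"obius transformations of $g$. Hence the Lax pair of \cite{WKZ}, which linearises \eqref{bt} in the variable $\ol u$,
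is gauge equivalent to \eqref{lax} up to scalar factors. In this gauge it does not involve $a$.

Let $r_1,\dots,r_N$ be distinct, nonzero, and different from all $p_n$. Let $\Phi_j=(\phi_j,\psi_j)^T$ solve \eqref{lax} at
$\zeta=\zeta_j$, where $\zeta_j^2=-1/r_j$. Define columns $\theta^{(l)}\in\mathbb C^N$ by
\[
\theta^{(l)}_j=\zeta_j^l\psi_j\quad(l+m\text{ even}),\qquad \theta^{(l)}_j=\zeta_j^l\phi_j\quad(l+m\text{ odd}),
\]
and write $|l_1,\dots,l_N|=\det(\theta^{(l_1)},\dots,\theta^{(l_N)})$.
The proof of the next theorem uses the standard Darboux matrix technique, cf.~\cite{MS}.

\begin{thm}\label{T-N}
The function
\begin{equation}\label{Nfold}
u^{[N]}=u-\sum_{j=1}^Nr_j+2\,\frac{|0,1,3,\dots,N|-\xi\,|0,2,\dots,N|}{|1,2,\dots,N|}
\end{equation}
solves \eqref{h2a} wherever the denominator is nonzero. (For $N=1$ the first determinant in the numerator is omitted.)
The result of any chain of auto-BTs with parameters $r_1,\dots,r_N$ which starts at $u$ and passes through nonsingular solutions
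has this form, with a nowhere vanishing denominator.
\end{thm}
\begin{proof}
Consider a chain of steps \eqref{step}, with data $x^{[j]},y^{[j]}$ and Lax matrix $L^{[j]}$ after $j$ steps. Put
\[
g_j=x^{[j]}-x^{[j-1]},\qquad h_j=y^{[j]}-y^{[j-1]}=-\frac{r_j}{g_j},\qquad
T_j(\zeta)=\begin{pmatrix}1&\zeta g_j\\ \zeta h_j&1\end{pmatrix}.
\]
We have $\wt T_jL^{[j-1]}=L^{[j]}T_j$. Indeed, the terms linear in $\zeta$ agree identically, and the quadratic terms agree by the first equation in \eqref{step}.
Since $\det T_j=1+\zeta^2r_j$, the matrix $T_{j-1}\cdots T_1$ is invertible at $\zeta_j$.
So the $j$-th step is generated by the vector $(T_{j-1}\cdots T_1)(\zeta_j)\Phi_j$ for some solution $\Phi_j$ of \eqref{lax}, and $T_j(\zeta_j)$ annihilates this vector.
Thus $D=T_N\cdots T_1$ satisfies $D(\zeta_j)\Phi_j=0$ for all $j$.

The even coefficients of $D$ are diagonal, the odd ones are off-diagonal, and
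\[
D=I+\zeta\begin{pmatrix}0&G\\H&0\end{pmatrix}+\zeta^2\begin{pmatrix}A&0\\0&B\end{pmatrix}+\cdots,
\]
where $G=\sum g_j$, $H=\sum h_j$, $A=\sum_{j>l}g_jh_l$ and $B=\sum_{j>l}h_jg_l$. For even $m$, summing the increments of $u$ along the chain gives
\[
u^{[N]}-u=\sum_j h_j\Bigl(2\xi+2\sum_{l<j}g_l+g_j\Bigr)=2\xi H+2B-\sum_jr_j .
\]
The second row of the conditions $D(\zeta_j)\Phi_j=0$ reads $\theta^{(0)}+H\theta^{(1)}+B\theta^{(2)}+\cdots=0$, where the last term is a multiple of $\theta^{(N)}$.
Cramer's rule yields \eqref{Nfold}. For odd $m$ we use $G$, $A$ and the first row in the same way.

To justify Cramer's rule, suppose that $|1,\dots,N|=0$ at some point. Then there is a nonzero polynomial row vector $R(\zeta)$ of degree at most $N$,
with one even and one odd component, such that $R(0)=0$ and $R(\zeta_j)\Phi_j=0$ for all $j$.
The zeros $\pm\zeta_j$ of $\det D$ are simple, and $\Phi_j$ spans the kernel of $D(\zeta_j)$.
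So $RD^{-1}$ is regular at $\zeta_j$, and by parity at $-\zeta_j$. It is bounded at infinity, because the leading coefficient of $D$ is invertible.
Hence it is constant and equal to $R(0)=0$, a contradiction.

Finally, on a finite range of $n$, generic initial values of $\Phi_1,\dots,\Phi_N$ make both components of each generating vector nonzero, and so define a chain.
For these values \eqref{Nfold} solves \eqref{h2a}. As \eqref{Nfold} is rational in the initial values, it solves \eqref{h2a} wherever it is defined.
\end{proof}

We now choose a seed for which \eqref{lax} can be integrated. Fix $\gamma\neq0$ and $x_0\ne0$, and parametrise $p_n=\gamma/(1-\alpha_n^2)$.
Then \eqref{yz} is satisfied by
\begin{equation}\label{seed}
x_n=x_0\prod_{l=0}^{n-1}\frac{\alpha_l-1}{\alpha_l+1},\qquad y_n=-\frac{\gamma}{4x_n},\qquad z_n=z_0+\sum_{l=0}^{n-1}\alpha_lp_l .
\end{equation}
Together with any sequence $a_m$ and a solution $c_m$ of \eqref{c}, these data define a seed \eqref{gen}.
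It is nonsingular for all but countably many $x_0$.

\begin{prop}\label{P-sol}
For arbitrary $p_n\ne0$, $q_m$ and $a_m$, equation \eqref{h2a} has the $N$-soliton solution \eqref{Nfold} with the seed \eqref{seed}, with $r_j=\gamma/(1-k_j^2)$, $k_j\neq0$, and with
\[
\phi_j=2\zeta_j(E_j^++E_j^-),\qquad \psi_j=\frac{(1-k_j)E_j^++(1+k_j)E_j^-}{x_n},\qquad
E_j^\pm=C_j^\pm\prod_{l=0}^{n-1}\frac{\alpha_l\pm k_j}{\alpha_l+1},
\]
where the $C_j^\pm$ are constants. These $\Phi_j$ are all the solutions of \eqref{lax} at $\zeta_j$.
\end{prop}
\begin{proof}
For the vector $F=(\phi,x\psi)^T$, the system \eqref{lax} becomes
\begin{equation}\label{P}
(\alpha_n+1)\wt F=(\alpha_nI+P)F,\qquad P=\begin{pmatrix}1&-2\zeta\\-\gamma\zeta/2&-1\end{pmatrix}.
\end{equation}
The constant matrix $P$ has eigenvalues $\pm k$, where $k^2=1+\gamma\zeta^2$, and eigenvectors $(2\zeta,1\mp k)^T$.
\end{proof}

For $N=1$, constant $p$ and $a\equiv0$, formula \eqref{Nfold} reduces to
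\[
u^{[1]}=u+(-1)^m\frac{\gamma k}{1-k^2}\,\frac{1-\rho}{1+\rho},\qquad
\rho=\frac{E^+}{E^-}\quad(m\text{ even}),\qquad \rho=\frac{1-k}{1+k}\,\frac{E^+}{E^-}\quad(m\text{ odd}).
\]
With $q=(-1)^m\beta-\gamma/2$ this is the one-soliton solution of \cite{WKZ}.
The parameter $q$ enters only through \eqref{c}, so it may just as well be constant.
The semi-autonomy reported in \cite{WKZ,WZ} thus comes from the choice of seed, and is not forced by the equation.

By \eqref{gen}, the difference $u_{n,m+2}-u_{n,m}$ is independent of $n$ for all $m$ if and only if $a_{m+2}=a_m$ for all $m$, that is, if and only if $u$ has the profile of $a\equiv0$.
The nonsingular solutions in \cite{WKZ,WZ} all have this one profile, whereas Proposition \ref{P-sol} gives solitons with every profile.
The next result shows that the two-periodicity follows from the usual soliton boundary conditions. Under these conditions a soliton cannot travel.

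\begin{prop}\label{P-rig}
Let $p$ be constant, and let $u$ be a nonsingular solution on $\mathbb Z^2$ such that $d_{n,m}$ is bounded in $n$ for each $m$.
Suppose that $d_{n,0}$ has the same limit $d_\infty\neq\pm p$ as $n\to+\infty$ and as $n\to-\infty$, with $|d_\infty-p|\neq|d_\infty+p|$.
Then $u_{n,m+2}-u_{n,m}$ is independent of $n$ for all $m$.
\end{prop}
\begin{proof}
By \eqref{aux}, $\xi_{n+1,0}/\xi_{n,0}$ tends at both ends to the same nonzero number, whose modulus is not $1$.
So $\Delta x=-2p\xi_{n,0}/(d_{n,0}+p)$ tends to infinity at one end and to zero at the other.
Hence $\Delta x$ and $\Delta y=-p/\Delta x$ are both unbounded.
But $d_{n,m+2}-d_{n,m}$ is bounded, and it equals $-2(a_{m+2}-a_m)$ times $\Delta y$ or $\Delta x$. Therefore $a_{m+2}=a_m$.
\end{proof}

The equality of the two limits is needed. Take $x_n=2^n+2^{-n}$. Then $\Delta y$ decays exponentially and is odd under $n\mapsto-n-1$, so we may choose $y_n\to0$ at both ends.
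Take $a_m=0$ for odd $m$, and any $a_m\notin\{x_n\}$ for even $m$.
The solution \eqref{gen} is nonsingular and $d$ is bounded on each row, but $d_{n,0}\to\mp3p$ as $n\to\pm\infty$.
Its even rows contain the localised term $-2a_my_n$, whose amplitude is a free function of $m$.

\section{Orbits of the auto-BT, and completeness of the solitons}\label{sec-4}

In this section we consider solutions on the strip $0\le n\le K$, $m\in\mathbb Z$, where $K\geq1$. Let $L_n$ be the matrix in \eqref{lax}, and put
\[
\Psi_n(\zeta)=L_{n-1}(\zeta)\cdots L_0(\zeta),\qquad W_n(\zeta)=\det\Psi_n(\zeta)=\prod_{l=0}^{n-1}(1+\zeta^2p_l).
\]
We call a nonsingular solution \emph{reduced} if $\Psi_K(\zeta)$ is not the zero matrix for any $\zeta\in\mathbb C$.
The transformations \eqref{group} only conjugate $\Psi_K$, so this is a property of $u$.

The condition is mild. If $p_0,\dots,p_{K-1}$ are distinct it always holds, since at most one factor of $\Psi_K$ is singular at any $\zeta$.
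If $p$ is constant, then at $\zeta^2=-1/p$ we have $L_n=(1,\zeta\Delta y_n)^T(1,\zeta\Delta x_n)$, and the product is nonzero exactly when $x_{n+2}\ne x_n$ for all $n$.
By \eqref{wd},
\[
u_{n+2,0}-u_{n,0}=-\frac{2p\,\xi_{n+1,0}\,(x_{n+2}-x_n)}{\Delta x_n\,\Delta x_{n+1}} .
\]
So for constant $p$, reduced means that $u_{n+2,0}\neq u_{n,0}$ for $0\le n\le K-2$.

\begin{thm}\label{T-orb}
Let $u$ and $u'$ be reduced solutions of \eqref{h2a} on the strip, with the same $p_n$ and $q_m$.
They are linked by a chain of auto-BTs \eqref{bt} through nonsingular solutions if and only if they have the same profile.
In that case there is such a chain with $N=4(K+3)$ steps, whose parameters are distinct and avoid any prescribed finite set.
In particular, $u'$ is given by \eqref{Nfold} with seed $u$.
\end{thm}

Put $M=K+3$. For fixed $a$ and $c$, a solution is described by its \emph{state}
\[
S=(x_0,\dots,x_K,y_0,z_0)\in\mathbb C^M,\qquad \Delta x_n\neq0 .
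\]
A step \eqref{step} with $r\notin\{0,p_0,\dots,p_{K-1}\}$ is a rational function of $S$, $r$ and the initial value $\ol x_0$.
It is defined on the Zariski open set where $g_0,\dots,g_K$ are finite and nonzero.
The idea of the following lemma is that of the orbit theorem in control theory \cite{Sus}, with squared eigenfunctions in the role of the vector fields.

\begin{lem}\label{L-dom}
Let $S$ be the state of a reduced solution. For generic $r_1,\dots,r_{2M}$, the map which sends the initial values
$(x_0^{[1]},\dots,x_0^{[2M]})$ of a chain of $2M$ steps starting at $S$ to its final state has rank $M$ at a generic point.
\end{lem}
\begin{proof}
Maximal rank is a Zariski open condition on the parameters and the initial values together. It is therefore enough to find one point where it holds, and we may use repeated parameters.

Consider a \emph{double step}. It consists of a step $x\to\ol x$ with parameter $r$, generated by a solution $\Phi$ of \eqref{lax},
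followed by a step with the same $r$ and with initial value $x_0+\tau$.
By the symmetry of \eqref{step}, for $\tau=0$ it is the identity on a neighbourhood of $S$.
Denote by $\delta$ the derivative with respect to $\tau$ at $\tau=0$. It is found by differentiating \eqref{step} with the barred data fixed.
With $f=\Delta x$, the first equation gives
\[
\frac{\delta\wt x}{\delta x}=\frac{g-f}{g}\cdot\frac{\wt g}{\wt g+f}=\frac{\wt\phi}{\phi}\cdot\frac{\wt\phi}{(1+\zeta^2p)\phi}.
\]
Here we used $g=-\phi/(\zeta\psi)$, $\wt\phi=\phi+\zeta f\psi$ and $(1+\zeta^2p)\phi=\wt\phi-\zeta f\wt\psi$.
The other two equations give $\delta y=r\,\delta x/g^2$ and $\delta z=2\ol x\,\delta y$. Hence $\phi_0^2\,\delta S$ equals
\[
V(\zeta,\phi_0,\psi_0)=\Bigl(\phi_0^2,\ \frac{\phi_1^2}{W_1},\ \dots,\ \frac{\phi_K^2}{W_K},\ -\psi_0^2,\ \frac{2\phi_0\psi_0}{\zeta}-2x_0\psi_0^2\Bigr),
\]
where the subscripts now refer to $n$, so that $(\phi_n,\psi_n)^T=\Psi_n(\zeta)(\phi_0,\psi_0)^T$.

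We claim that these vectors span $\mathbb C^M$. Otherwise the components of $V$ satisfy a nontrivial linear relation with constant coefficients,
identically in $\zeta,\phi_0,\psi_0$. Suppose that it involves $\phi_n^2/W_n$ for some $n\ge1$, and take the largest such $n$.
Multiply the relation by $W_n$ and put $\zeta=\zeta_*$, where $\zeta_*^2=-1/p_{n-1}$.
Since $W_n/W_l$ vanishes at $\zeta_*$ for $0\le l<n$, we get $\phi_n(\zeta_*)=0$ for all $\phi_0,\psi_0$.
So the first row of $\Psi_n(\zeta_*)$ is zero. The second row of $L_{n-1}(\zeta_*)$ is a multiple of its first row, and hence $\Psi_n(\zeta_*)=0$.
Then $\Psi_K(\zeta_*)=0$, which is excluded. The relation therefore involves only the first and the last two components of $V$.
These are linearly independent, and the claim follows.

Choose $M$ double steps whose vectors $V$ are linearly independent, and compose them, with parameters $\tau_1,\dots,\tau_M$.
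At $\tau_1=\dots=\tau_M=0$ each is the identity near $S$. So the derivatives of the final state with respect to the $\tau_j$ are nonzero multiples of the chosen vectors, and the rank is $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-orb}]
We saw in \eqref{step} that an auto-BT between nonsingular solutions preserves the profile.

Conversely, let $u$ and $u'$ have the same profile. By \eqref{group} we can give them the same $a$.
By \eqref{c}, their functions $c$ then differ by $(-1)^m$ times a constant, and this can be absorbed in $z$.
So $u$ and $u'$ correspond to states $S$ and $S'$ with the same $a$ and $c$.
Choose $2M$ generic parameters for $S$ and $2M$ generic parameters for $S'$, as in Lemma \ref{L-dom}.
We may take all $4M$ of them distinct, and outside any finite set.

Let $\Omega\subset\mathbb C^{2M}$ be the nonempty Zariski open set of initial values on which the chain from $S$ is defined and its final state has rank $M$.
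By Chevalley's theorem, the image of $\Omega$ contains a nonempty Zariski open subset of $\mathbb C^M$.

A solution in the chain is singular only if $x_n^{[j]}=a_m$ or $y_n^{[j]}=a_m$ for some $j,n,m$.
When the earlier initial values are fixed, $x_n^{[j]}$ and $y_n^{[j]}$ are nonconstant M\"obius functions of $x_0^{[j]}$.
So these countably many conditions define a subset of $\Omega$ of measure zero.
On $\Omega$ the map to the final state is locally a projection. By Fubini's theorem, almost every point of the image has a preimage outside that subset.

Thus almost every state is reached from $S$ in $2M$ steps through nonsingular solutions. The same is true for $S'$.
Take a state which is reached from both, and reverse the second chain. This gives the required chain of $4M$ steps, and Theorem \ref{T-N} gives the last statement.
\end{proof}

\begin{cor}\label{C-comp}
Every reduced solution of \eqref{h2a} on the strip $0\le n\le K$ is an $N$-soliton solution of Proposition \ref{P-sol}, with $N=4(K+3)$.
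\end{cor}
\begin{proof}
Choose $\gamma\notin\{0,p_0,\dots,p_{K-1}\}$, and take $\alpha_n=\alpha_l$ whenever $p_n=p_l$. Then $\alpha_n+\alpha_l\neq0$ for all $n,l$.
Form the seed \eqref{seed} with the $a$ and $c$ of the given solution, and with $x_0$ such that it is nonsingular.
By \eqref{P}, its matrix $\Psi_K(\zeta)$ differs by invertible factors from $\prod_n(\alpha_nI+P)$.
The eigenvalues of this product are $\prod_n(\alpha_n+k)$ and $\prod_n(\alpha_n-k)$, and they cannot both vanish.
So the seed is reduced. Apply Theorem \ref{T-orb} with all $r_j\neq\gamma$.
\end{proof}

Two remarks show how far these statements can be improved; both concern chains with $r_j\neq p_n$.
First, the linear growth of $N$ with $K$ is necessary. A chain of $N$ steps depends on $2N$ parameters, while by Corollary \ref{C-G}
the $K+1$ values $u'_{0,0},\dots,u'_{K,0}$ can be chosen generically within one profile. So $N\ge(K+1)/2$ for almost all $u'$.
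Second, one cannot omit the word ``reduced''. At each zero of $W_K$ the matrices $T_j$ are invertible, and the relation
$\wt T_jL^{[j-1]}=L^{[j]}T_j$ shows that such a chain never links a reduced solution to one which is not reduced.

\section{Conclusions}\label{sec-5}

We have shown that the consistent system formed by $\mathrm{Q1}_1$, $\Ha$ and $\mathrm{H2}$ separates, in any dimension, into the cross-ratio equation and $\mathrm{H1}$.
For the equation $\Ha$, the auto-BT of \cite{WKZ} acts only on the data which depend on $n$.
It preserves the profile, and for reduced solutions on a strip it preserves nothing else.
As a result, the multi-soliton solutions with arbitrary profile exhaust the reduced solutions on every strip, while the previously known solitons belong to a single profile.
We have not classified the singular solutions, and we do not know the least number of steps in Theorem \ref{T-orb}, which lies between $(K+1)/2$ and $4(K+3)$.
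It would be interesting to find analogous results for the torqued $\mathrm{H3}$ equation and for the other trapezoidal equations.

\end{document}
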